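\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Polyharmonic operators in Lipschitz domains]{Polyharmonic operators in Lipschitz domains and the Jerison--Kenig range of Sobolev estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^n$ be a bounded Lipschitz domain. By a theorem of Jerison and Kenig, the Dirichlet Laplacian in $\Omega$ satisfies the $W^{1,p}$ estimate for $3/2\le p\le 3$, whatever the dimension. For $(-\Delta)^m$ the corresponding range, dictated by the exterior of a thin cone, is $(2m+1)/(m+1)\le p\le(2m+1)/m$.

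First, we show that for $m\ge4$ the $W^{m,p}$ estimate can fail inside this range, even for data in $C_0^\infty(\Omega)$. For large $m$ this happens in every dimension $n\ge 2m+22$, whereas it cannot happen for such data if $n\le2m+2$.

Secondly, for $m\ge5$ we show that the boundary decay which the Rellich identity gives in $L^2$ persists in no $L^q$ with $q>2$. Both results come from a necessary condition, in the form of a sharp inequality for increasing families of potentials in $\RR^{n-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Let $m$ be a positive integer, let $\Omega\subset\RR^n$ be a bounded Lipschitz domain, and consider the Dirichlet problem
\begin{equation}\label{DP}
(-\Delta)^mu=f\ \text{ in }\Omega,\qquad u\in W^{m,2}_0(\Omega),
\end{equation}
in its weak formulation. This paper concerns the exponents $p$ for which
\begin{equation}\label{iso}
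(-\Delta)^m:W^{m,p}_0(\Omega)\longrightarrow W^{-m,p}(\Omega)\quad\text{is an isomorphism.}
\end{equation}

For $m=1$, Jerison and Kenig \cite{JK} proved \eqref{iso} for $3/2\le p\le3$, and this range is sharp for all $n\ge3$. The obstruction is the exterior of a thin cone in $\RR^3$, and nothing worse appears in higher dimensions. For general $m$ the same example lives in $\RR^{2m+1}$. Outside a thin cone there is a solution with zero boundary data which is homogeneous of small positive degree \cite{MNP,PV1,PV2}. After adding dummy variables, one sees that for $n\ge2m+1$ the property \eqref{iso} can hold in all Lipschitz domains only if
\begin{equation}\label{range}
\frac{2m+1}{m+1}\le p\le\frac{2m+1}{m}.
\end{equation}
Is \eqref{range} sufficient in all dimensions, as it is when $m=1$? We shall prove that it is not, for any $m\ge4$.

Let us recall what is known. The $L^2$ theory of boundary value problems for $\Delta^m$ in Lipschitz domains is due to Dahlberg, Kenig and Verchota \cite{DKV} and to Verchota \cite{V}. The inhomogeneous biharmonic problem was treated by Adolfsson and Pipher \cite{AP}, and in the optimal range for $n=3$ by I.~Mitrea, M.~Mitrea and Wright \cite{MMW}. Shen \cite{Sh} showed that, for boundary data in $L^p$, the thin cone gives the true limit of solvability when $n=2m+1$ or $2m+2$, and when $m=2$, $n=7$. Estimates in $W^{m,p}$, in ranges which depend on the dimension, were obtained by Geng \cite{Ge}. In high dimensions the sharp ranges have remained open, see \cite{BM,Ge,Sh}, and we know of no earlier example in which \eqref{iso} fails for an exponent in \eqref{range}.

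The following observation explains why \eqref{range} is a natural candidate. Let $\delta(X):={\rm dist}(X,\partial\Omega)$, and let $u$ solve \eqref{DP} with $f\in C_0^\infty(\Omega)$. The $L^2$ regularity theorem of \cite{V}, which rests on a Rellich identity, gives the case $q=2$ of
\begin{equation}\label{decay}
\int_\Omega|u|^q\,\delta^{-s}\,dX<\infty\qquad\text{for all }s<2m+1.
\end{equation}
If $u$ is bounded, as it always is when $n\le2m+2$ \cite{Ma,MM}, then \eqref{decay} follows for every $q\ge2$. By interior estimates, one then has $\nabla^mu\in L^p(\Omega)$ for $p<2+1/m$. This last step uses \eqref{decay} only for $q<2+1/m$, so a solution may well be unbounded without contradicting \eqref{range}.

\subsection{The main results}

\begin{theorem}\label{t1}
Let $m\ge4$. There is a number $n(m)$ with the following property. For every $n\ge n(m)$ there exist a bounded Lipschitz domain $\Omega\subset\RR^n$, a function $f\in C_0^\infty(\Omega)$ and an exponent $p\in(2,2+1/m)$ such that the solution of \eqref{DP} satisfies
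$$\nabla^mu\notin L^p(\Omega).$$
In particular, \eqref{iso} fails for $p$ and for its conjugate exponent, both of which are interior to \eqref{range}. If $m\ge7$, one may take
\begin{equation}\label{nm}
n(m)=2m+21+\frac{220}{2m-13}.
\end{equation}
\end{theorem}

Thus for $m\ge117$ the first dimension in which such an example exists lies between $2m+3$ and $2m+22$. When $m\ge5$, the exponent $2+1/m$ plays no special role.

\begin{theorem}\label{t2}
Let $m\ge5$ and $n\ge n(m)$. For every $q>2$ there exist a bounded Lipschitz domain $\Omega\subset\RR^n$ and $f\in C_0^\infty(\Omega)$ for which \eqref{decay} is false.
\end{theorem}

We do not determine the optimal exponent in the dimensions $n\ge n(m)$, and we leave the cases $m=2,3$ open.

\subsection{A necessary condition in terms of increasing potentials}

Throughout the paper we write
$$N:=n-1,\qquad\kappa:=N-2m,$$
and we assume that $\kappa\ge1$. By a \emph{load} we mean a bounded measurable function $\sigma\ge0$ on $\RR^N\times[0,1]$, of compact support and not zero a.e. It generates the increasing family of potentials $V_t:=\int_0^t\sigma(\cdot,t')\,dt'$. Let $U(\cdot,t)$ be the solution of
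\begin{equation}\label{Ut}
(-\Delta)^mU+V_tU=0\ \text{ in }\RR^N,\qquad U\to1\ \text{ at infinity.}
\end{equation}

\begin{theorem}\label{t3}
Let $m\ge1$ and $q>2$. Suppose that some load satisfies
\begin{equation}\label{crit}
\iint\sigma\,|U|^q\,dx\,dt>\iint\sigma\,U^2\,dx\,dt.
\end{equation}
Then there exist a bounded Lipschitz domain $\Omega\subset\RR^{n}$, a function $f\in C_0^\infty(\Omega)$ and $\eps\in(0,1)$ such that the solution of \eqref{DP} satisfies
\begin{equation}\label{div}
\int_\Omega|u|^p\,\delta^{\,\eps-2m-1}\,dX=\infty\qquad\text{whenever }|p-q|\le\eps.
\end{equation}
\end{theorem}

For $m=1$ the maximum principle gives $0\le U\le1$, so that \eqref{crit} never holds, in agreement with \cite{JK}.

Informally, the domain arises as follows. We remove from $\RR^n$ many thin vertical cones, whose vertices are distributed according to $\sigma$, with $t$ playing the role of depth. Together they act as the potential $V_t$. From afar the whole cluster looks like a single thin cone, so each cone may be replaced by a small copy of the cluster, and so on indefinitely. On passing from a cluster to one of its members, the solution is multiplied by approximately $U(x,t)$. The contribution of one generation to $\int|u|^q\delta^{-2m-1}$ is therefore multiplied by approximately the ratio of the two sides of \eqref{crit}.

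Several of the ingredients are classical. The replacement of small holes by a potential goes back to Marchenko and Khruslov (see \cite{MK}), and we use the test functions of Cioranescu and Murat \cite{CM}. We pass from one scale to the next by compactness, in the manner of Avellaneda and Lin \cite{AL}. The idea of repeating one configuration at all scales, the outcome being decided by the sign of a single integral, is familiar from Wolff's work on harmonic measure \cite{W}. We also mention that Li \cite{Li} has recently used capacitary potentials to construct counterexamples for the polyharmonic Dirichlet problem.

Section \ref{s2} contains preliminary estimates. In Section \ref{s3} we verify \eqref{crit} with loads carried by concentric shells, and we deduce Theorems \ref{t1} and \ref{t2} from Theorem \ref{t3}. The domain is built in Section \ref{s4}, and Theorem \ref{t3} is proved in Section \ref{s5}. A short computation for $m=4,5,6$ is deferred to an Appendix.

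\section{Capacities, potentials and thin obstacles.}\label{s2}

\subsection{Definitions and $L^2$ theory}

All functions are real valued. Points of $\RR^n$ are written $X=(x,x_n)$, with $x\in\RR^N$. We put $H^m:=W^{m,2}$ and, in either $\RR^N$ or $\RR^n$,
$$\EE(u,v):=\int\nabla^mu\cdot\nabla^mv,\qquad\EE(u):=\EE(u,u).$$
Here $\nabla^m$ is the full tensor of derivatives of order $m$, so that $\EE$ is the form of $(-\Delta)^m$.

\begin{definition}\label{dsol}
Let $D$ be open and $K$ closed. We call $u\in H^m_{loc}(D)$ a \emph{solution in $D$ vanishing on $K$} if $(-\Delta)^mu=0$ in $D\setminus K$, and $\eta u$ belongs to the $H^m$ closure of $C_0^\infty(D\setminus K)$ for every $\eta\in C_0^\infty(D)$.
\end{definition}

This notion depends only on $K\cap D$. Such solutions obey the Caccioppoli inequality
\begin{equation}\label{cacc}
\sum_{k=0}^m\rho^k\|\nabla^ku\|_{L^2(B(X,3\rho/4))}\le C\|u\|_{L^2(B(X,\rho))},\qquad B(X,\rho)\subset D,
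\end{equation}
with $C$ independent of $K$. Indeed, take $\rho=1$, let $\eta$ be a cut-off function, and put $I_k:=\int\eta^{2k}|\nabla^ku|^2$. Testing with $\eta^{2m}u$ gives $I_m\le C\sum_{k<m}I_k$. Integration by parts gives $I_k\le\eps I_{k+1}+C_\eps I_{k-1}$ for $0<k<m$, and \eqref{cacc} follows. The same proof, with the same constant, applies to solutions of $(-\Delta)^mu+Vu=0$ with $V\ge0$ bounded.

Let $G(x)=c_{m,N}|x|^{-\kappa}$, where $c_{m,N}>0$, be the fundamental solution of $(-\Delta)^m$ in $\RR^N$. Let $\dot H^m\subset H^m_{loc}(\RR^N)$ be the completion of $C_0^\infty(\RR^N)$ with respect to $\EE$. For a compact set $F\subset\RR^N$, put
$$\capa F:=\inf\{\EE(\chi):\ \chi\in C_0^\infty(\RR^N),\ \chi=1\text{ near }F\}.$$
Then $\capa(rF)=r^\kappa\capa F$, and $\capa F$ is the infimum of the capacities of the compact neighborhoods of $F$. Minimizing sequences converge in $\dot H^m$ to a function $W_F$. The distribution $(-\Delta)^mW_F$ is supported in $F$, and $\EE(W_F,\chi)=\capa F$ for each admissible $\chi$. Consequently,
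\begin{equation}\label{pyth}
\EE(W_{F'}-W_F)=\capa F'-\capa F,\qquad F\subset F'.
\end{equation}
If $F\subset\{|x|\le1\}$ and $|x|\ge3$, then $W_F(x)=\EE(W_F,\eta\,G(x-\cdot))$ for a fixed cut-off function $\eta$. Hence, uniformly in such $F$,
\begin{equation}\label{far}
|\nabla^kW_F(x)|\le C_k|x|^{-\kappa-k},\qquad|x|\ge3.
\end{equation}
Finally, if $\mu$ is a probability measure on $F$ of finite energy, the Cauchy--Schwarz inequality gives
\begin{equation}\label{frost}
1\le\capa F\iint G(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}

\subsection{Solutions with a non-negative potential}

Let $V\ge0$ be bounded and supported in a closed ball $\overline B\subset\RR^N$. The operator $v\mapsto v+G*(Vv)$ on $C(\overline B)$ is a compact perturbation of the identity. It is injective, because $v=-G*(Vv)$ implies $\EE(v)+\int Vv^2=0$. Thus there is a unique continuous function $U_V$ on $\RR^N$ with
$$U_V=1-G*(VU_V).$$
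It is the unique solution of $(-\Delta)^mU+VU=0$ with $1-U\in\dot H^m$, and it is the unique minimizer in
\begin{equation}\label{CV}
\mathcal C(V):=\min_{1-v\in\dot H^m}\Big\{\EE(1-v)+\int Vv^2\Big\}=\int VU_V.
\end{equation}
If $V\not\equiv0$, the minimizer is not the constant $1$, so that $0<\mathcal C(V)<\int V$.

For a load $\sigma$, the function in \eqref{Ut} is $U(\cdot,t):=U_{V_t}$. It is jointly continuous, since the operators above depend continuously on $t$. The symmetry of $\EE$ gives
$$\mathcal C(V_t)-\mathcal C(V_{t'})=\int(V_t-V_{t'})\,U_{V_t}U_{V_{t'}}.$$
Summing over fine partitions of $[0,1]$, we obtain
\begin{equation}\label{cstar}
c_*:=\mathcal C(V_1)=\iint\sigma\,U^2\,dx\,dt.
\end{equation}

\begin{lemma}\label{liou}
Let $Z\in H^m_{loc}(\RR^n)$ solve $(-\Delta)^mZ+V(x)Z=0$ in $\RR^n$, and assume that $\sup_X\int_{B(X,1)}Z^2<\infty$. Then $Z(x,x_n)=\lambda U_V(x)$ for some constant $\lambda$.
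\end{lemma}

\begin{proof}
By difference quotients and \eqref{cacc}, each $\partial_n^kZ$ is a solution, and
$$\int_{B(0,R)}|\partial_n^kZ|^2\le C_kR^{n-2k},\qquad R\ge1.$$
Hence $Z$ is a polynomial in $x_n$, and the uniform bound forces it to be independent of $x_n$. Now $Z+G*(VZ)$ is polyharmonic in $\RR^N$, with uniformly bounded local $L^2$ norms. It is therefore a constant $\lambda$, and $Z=\lambda U_V$ by uniqueness.
\end{proof}

\subsection{Thin obstacles}

Given a closed set $K\subset\RR^n$, let $\gamma(X,\rho)$ be the infimum of $\rho^{2m-n}\EE(\chi)$ over all $\chi\in C_0^\infty(B(X,2\rho))$ which equal $1$ near $K\cap\overline{B(X,\rho)}$. Given a function $u$, we write
$$A(X,\rho):=\fint_{B(X,\rho)}u,\qquad O(X,\rho):=\Big(\fint_{B(X,\rho)}|u-A(X,\rho)|^2\Big)^{1/2}.$$

\begin{lemma}\label{thin}
There is $\beta=\beta(m,n)>0$ with the following property. Let $0<\rho_1\le\rho_2\le\rho_3\le\infty$, with $\rho_2$ finite, and assume that
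$$\gamma(X,\rho)\le C_0\Big(\frac{\rho_1}{\rho}+\frac\rho{\rho_3}\Big),\qquad\rho_1\le\rho\le\rho_2.$$
Let $u$ be a square integrable solution in $B(X,\rho_2)$ vanishing on $K$, and put $P:=|A(X,\rho_2)|+O(X,\rho_2)$. Then for $\rho_1\le\rho'\le\rho\le\rho_2$,
$$O(X,\rho')+|A(X,\rho')-A(X,\rho)|\le C\Big(\frac\rho{\rho_2}\Big)^\beta O(X,\rho_2)+CP\Big[\Big(\frac{\rho_1}{\rho'}\Big)^\beta+\Big(\frac\rho{\rho_3}\Big)^\beta\Big],$$
where $C=C(m,n,C_0)$.
\end{lemma}

\begin{proof}
{\bf Step I.} We first work at one scale, normalized so that $X=0$ and $\rho=1$. Let $\|u\|$ denote the norm in $L^2(B(0,1))$. Fix $\eta\in C_0^\infty(B(0,3/4))$ with $\eta=1$ on $B(0,1/2)$. The distribution $\mu:=\eta\,(-\Delta)^mu$ is supported in $K$, and $\|\mu\|_{H^{-m}}\le C\|u\|$ by \eqref{cacc}. If $\chi$ is admissible for $\gamma=\gamma(0,1)$, then for every test function $\phi$,
$$|\langle\mu,\phi\rangle|=|\langle\mu,\chi\phi\rangle|\le C\|u\|\,\EE(\chi)^{1/2}\|\phi\|_{C^m}.$$
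Thus $\|\mu\|_{H^{-m-n}}\le C\gamma^{1/2}\|u\|$. By interpolation,
$$\|\mu\|_{H^{-2m}}\le C\gamma^\vartheta\|u\|,\qquad\vartheta:=m/(2n).$$
Let $z$ be the convolution of $\mu$ with the fundamental solution in $\RR^n$. Then $\|z\|\le C\gamma^\vartheta\|u\|$, and $u-z$ is polyharmonic in $B(0,1/2)$. We apply the interior gradient estimate to $u-z-A(0,1)$ and rescale. For a sufficiently small $\theta=\theta(m,n)\in(0,1/4)$, this gives
\begin{equation}\label{onestep}
O(X,\theta\rho)\le\tfrac12O(X,\rho)+C\gamma(X,\rho)^\vartheta\big(|A(X,\rho)|+O(X,\rho)\big).
\end{equation}

{\bf Step II.} Let $A_k,O_k$ correspond to the radii $r_k:=\theta^k\rho_2\ge\rho_1$. Choose $\beta\in(0,\vartheta]$ with $\theta^\beta>1/2$, and put $e_k:=(\rho_1/r_k)^\beta+(r_k/\rho_3)^\beta$. Then $\sum e_k\le C$. With $C_1:=\theta^{-n/2}$ we have, by \eqref{onestep},
$$O_{k+1}\le\tfrac12O_k+Ce_k(|A_k|+O_k),\qquad|A_{k+1}-A_k|\le C_1O_k.$$
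The numbers $P_k:=|A_k|+2C_1O_k$ therefore satisfy $P_{k+1}\le(1+Ce_k)P_k$, whence $P_k\le CP$. It follows that
$$O_k\le2^{-k}O_0+CP\sum_{j<k}2^{j-k}e_j\le\theta^{k\beta}O_0+CPe_k.$$
For a radius $\rho\in(\theta r_k,r_k]$ we have $O(X,\rho)+|A(X,\rho)-A_k|\le CO_k$. Summation over the scales between $\rho'$ and $\rho$ completes the proof.
\end{proof}

\section{Loads on concentric spheres.}\label{s3}

In this section $m\ge4$. Our goal is the following.

\begin{proposition}\label{loads}
If $m\ge5$ and $n\ge n(m)$, then for each $q>2$ some load satisfies \eqref{crit}. If $m=4$ and $n\ge n(4)$, the same is true for $q=9/4$. Here $n(m)$ is given by \eqref{nm} for $m\ge7$, and is a sufficiently large number for $m=4,5,6$.
\end{proposition}

Before proving it, we show how it yields the main results.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}, assuming Theorem \ref{t3}]
Theorem \ref{t2} is \eqref{div} with $p=q$. For Theorem \ref{t1}, take $q=2+1/m$ and $p=q-\eps/m$, so that $mp=2m+1-\eps$. If $\nabla^mu$ belonged to $L^p(\Omega)$, the extension of $u$ by zero would lie in $W^{m,p}(\RR^n)$. Hardy's inequality in Lipschitz domains \cite[\S1.4.4]{Gr} would then give $u/\delta^m\in L^p(\Omega)$, contrary to \eqref{div}. Since $W_0^{m,p}\subset W_0^{m,2}$, the operator in \eqref{iso} is not onto. By duality, \eqref{iso} fails for the conjugate exponent as well.
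\end{proof}

We parametrize spheres about the origin by their radii $R=e^{-2z/\kappa}$, $z\in\RR$. Let $x,x'$ lie on the spheres with parameters $z,z'$, and let $Y$ be the squared sine of half the angle between them. Then
$$|x-x'|^2=4RR'\Big(Y+\sinh^2\frac{z-z'}\kappa\Big).$$
Under surface measure, $Y$ has density proportional to $(Y(1-Y))^{(N-3)/2}$. Hence the mean of $G(x-x')$ over the second sphere equals
\begin{equation}\label{kernel}
g_0\,e^{z+z'}k(z-z'),\qquad k(z):=\int_0^1\Big(1+\frac{\sinh^2(z/\kappa)}Y\Big)^{-\kappa/2}d\pi(Y).
\end{equation}
Here $g_0>0$, and $\pi$ is the probability measure with density proportional to $Y^{m-3/2}(1-Y)^{(N-3)/2}$. The function $k$ is continuous and even, and $k(0)=1$.

We shall use the spheres with parameters $z_j=2j$, $0\le j\le J$. Their surface measures are linearly independent and have finite energy, so the matrix $\mathbf K:=(k(z_i-z_j))$ is positive definite. Write
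$$\mathbf K=\mathbf L\,{\rm diag}(D_0,\dots,D_J)\,\mathbf L^{\top},$$
with $\mathbf L$ lower triangular and with ones on its diagonal, and put
\begin{equation}\label{aw}
(y_j):=\mathbf L^{-1}(e^{-z_j}),\qquad a_j:=e^{z_j}|y_j|,\qquad w_j:=y_j^2/D_j.
\end{equation}
Note that $a_0=w_0=1$.

\begin{lemma}\label{shell}
Let $\alpha>0$ and suppose that all $a_j>0$. Let $s_j=0$ for $j<J$, and let $0\le s_J<a_J$. If
\begin{equation}\label{finite}
\sum_{j=0}^J\frac{w_j}{a_j}\int_{s_j}^{a_j}(\xi^\alpha-1)\,d\xi>0,
\end{equation}
then some load satisfies \eqref{crit} with $q=2+\alpha$.
\end{lemma}

\begin{proof}
{\bf Step I.} Let $v_j(t)$ be non-decreasing Lipschitz functions with $v_j(0)=0$. Let $\omega_j$ be the indicator function of a thin annulus about the $j$-th sphere, normalized to have integral one, and take $V_t=\sum_jv_j(t)\omega_j$. Then $U$ is radial. By \eqref{CV}, $\int V_tU^2\le\int V_t$, and so $\int V_t|U|\le\sum_jv_j(1)$.

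Since the kernel \eqref{kernel} is continuous, the functions $U=1-G*(V_tU)$ are bounded and equicontinuous near the spheres, uniformly in the width of the annuli. As this width tends to zero, their values on the spheres converge to the unique solution of
\begin{equation}\label{system}
U_i=1-\sum_jg_{ij}v_j(t)U_j,\qquad g_{ij}:=g_0e^{z_i+z_j}k(z_i-z_j).
\end{equation}
By bounded convergence, it suffices to arrange that
\begin{equation}\label{goal}
\sum_j\int_0^1\big(|U_j|^{2+\alpha}-U_j^2\big)\,v_j'(t)\,dt>0.
\end{equation}

{\bf Step II.} We raise $v_0,\dots,v_{J-1}$ from $0$ to a large number $\Theta$, one after another, and then we raise $v_J$. Let $g^{(j)}:=(g_{il})_{i,l<j}$ and $g_j:=(g_{ij})_{i<j}$. While $v_j$ is being raised, elimination of $U_0,\dots,U_{j-1}$ from \eqref{system} gives $U_j=b_j/(1+d_jv_j)$, where
$$b_j=1-g_j^\top(g^{(j)}+\Theta^{-1}I)^{-1}\mathbf 1,\qquad d_j=g_{jj}-g_j^\top(g^{(j)}+\Theta^{-1}I)^{-1}g_j.$$
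With the substitution $\xi=|U_j|$, the $j$-th term of \eqref{goal} becomes
$$\frac{|b_j|}{d_j}\int_{\xi_j}^{|b_j|}(\xi^\alpha-1)\,d\xi,$$
where $\xi_j$ is the value of $|U_j|$ at the end of this stage.

As $\Theta\to\infty$, we have $b_j\to e^{z_j}y_j$ and $d_j\to g_0e^{2z_j}D_j$, while $\xi_j\to0$ for $j<J$. The final value of $v_J$ may be chosen so that $\xi_J\to s_J$. The left side of \eqref{goal} then tends to $g_0^{-1}$ times that of \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loads}]
The cases $m=4,5,6$ are treated in Section \ref{s6}, so let $m\ge7$. The moments of the beta distribution give
$$\Lambda:=\int_0^1\frac{d\pi(Y)}Y=\frac{\kappa+4m-4}{2m-3}\ge1.$$
The condition $n\ge n(m)$ reads $\kappa(2m-13)\ge40(m-1)$, that is, $\Lambda/\kappa\le1/10$. By the inequalities of Jensen and Bernoulli,
$$k(z)\ge\big(1+\Lambda\sinh^2(z/\kappa)\big)^{-\kappa/2}\ge\big(\cosh(z/\kappa)\big)^{-\Lambda\kappa}\ge e^{-\Lambda z^2/(2\kappa)}.$$
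Hence $k(2)\ge e^{-1/5}$. Take $J=1$ and $s_1=1$. Then
$$a_1=e^2k(2)-1\ge e^{9/5}-1>5,\qquad\frac{w_1}{a_1}=\frac{a_1}{e^4-(a_1+1)^2}>\frac5{e^4-36}>\frac14.$$
Since $\xi^\alpha-1\ge\alpha\log\xi$, the left side of \eqref{finite} is at least
$$\alpha\Big(-1+\frac14\int_1^5\log\xi\,d\xi\Big)=\alpha\Big(\frac54\log5-2\Big).$$
This is positive for every $\alpha>0$, because $\log5>1.6$.
\end{proof}

\section{A self-similar Lipschitz graph.}\label{s4}

We return to general $m\ge1$, and fix a load satisfying \eqref{crit}. Replacing $\sigma(x,t)$ by $\lambda^{2m}\sigma(\lambda x,t)$ multiplies both sides of \eqref{crit} by the same factor. We may therefore assume that $\sigma=0$ for $|x|>1/2$.

The objects below depend on a small parameter $r$, which we usually omit from the notation. Constants $C$ may depend on $m$, $n$ and $\sigma$, but not on $r$.

\subsection{The construction}

Put $\ell:=c_0r^{\kappa/N}$, where $c_0>0$ is a small constant. We choose finitely many points $(x_i,t_i)$, $i\in I$, with $|x_i|\le3/4$ and $0\le t_i\le1$, such that $|x_i-x_j|\ge4\ell$ for $i\ne j$, and
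\begin{equation}\label{equi}
\lim_{r\to0}r^\kappa\sum_{i\in I}\phi(x_i,t_i)=\frac1{c_*}\iint\sigma\phi\,dx\,dt\qquad\text{for all continuous }\phi.
\end{equation}
To do so, divide $\RR^N\times[0,1]$ into cubes $Q\times Q'$ of side $1/\lceil|\log r|\rceil$, and place $\lfloor c_*^{-1}r^{-\kappa}\iint_{Q\times Q'}\sigma\rfloor$ points in each. At most $c_*^{-1}\|\sigma\|_\infty r^{-\kappa}|Q|$ points lie over a given $Q$. If $c_0$ is small, their projections $x_i$ can thus be taken to be distinct points of the lattice $4\ell\,\mathbb Z^N$.

Next, put
$$T:=r^{-m/(2N)},\qquad L:=T^2,\qquad X_i:=(x_i,-Tt_i),\qquad S_i(X):=X_i+rX.$$
Observe that $\ell/r=c_0L^2$ and $Lr\le1/L$. For small $r$, the maps $S_i$ send the cylinder $\{|x|\le7/8,\ -2T\le x_n\le0\}$ into itself. It therefore contains a unique non-empty compact set $\Gamma$ with $\Gamma=\bigcup_iS_i\Gamma$. The projection $E$ of $\Gamma$ on $\RR^N$ satisfies
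$$E=\bigcup_{i\in I}(x_i+rE).$$
Choose $d_0=d_0(r)\in(0,1/8)$ so small that $E^+:=\{x:{\rm dist}(x,E)\le d_0\}$ has
\begin{equation}\label{Eplus}
\capa E^+\le\capa E+r.
\end{equation}
Finally, let $M:=4L/(rd_0)$, and define
\begin{equation}\label{K}
\varphi(x):=\max_{(y,y_n)\in\Gamma}\big(y_n-M|x-y|\big),\qquad K:=\{X:\ x_n\le\varphi(x)\}.
\end{equation}
The function $\varphi\le0$ has Lipschitz constant $M$. The set $K$ is a union of congruent downward cones with vertices on $\Gamma$, and $K=\bigcup_iS_iK$.

Above the level $x_n=-4L$, each of these cones stays within distance $rd_0$ of its axis. Since $2rT\le1$, we have
\begin{equation}\label{sandwich}
\begin{gathered}
(x_i+rE)\times(-\infty,-Tt_i-1]\subset S_iK,\\
S_iK\cap\{x_n\ge-4L\}\subset(x_i+rE^+)\times(-\infty,-Tt_i].
\end{gathered}
\end{equation}

Let $\BB:=B(0,L)\subset\RR^n$. Since $Lr/\ell\to0$, the balls $S_i\BB=B(X_i,Lr)\subset\BB$ are disjoint for small $r$. By \eqref{sandwich}, $K\cap S_i\BB=S_i(K\cap\BB)$. Hence
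\begin{equation}\label{self}
\text{if $u$ is a solution in $\BB$ vanishing on $K$, then so is $u\circ S_i$.}
\end{equation}
Moreover, for $B(X,\rho)\subset\BB$,
\begin{equation}\label{gam}
\gamma(X,\rho)\le\begin{cases}C\rho^{-\kappa},&\rho\ge1,\\ C\big((r/\rho)^\kappa+\rho^{2m}\big),&r\le\rho\le1.\end{cases}
\end{equation}
To see this, fix $\zeta\in C_0^\infty(\{|x|<2\})$ with $\zeta=1$ near $\{|x|\le1\}$. For $\rho\ge1$, multiply $\zeta(x)$ by a standard cut-off function for $B(X,\rho)$. The product has energy at most $C\rho$, and $n-2m=\kappa+1$. For $r\le\rho\le1$, use $\sum_i\zeta((x-x_i)/r)$ in place of $\zeta(x)$. The terms have disjoint supports, at most $C(1+\rho^N/\ell^N)$ of them contribute, and each contributes at most $Cr^\kappa\rho$.

\subsection{Homogenization}

In the next lemma, $D$ is a fixed ball in either $\RR^N$ or $\RR^n$. In the second case, subsets of $\RR^N$ are identified with the vertical cylinders over them, and functions on $\RR^N$ with functions independent of $x_n$.

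\begin{lemma}\label{homog}
Let $r\to0$ along a sequence for which $\capa E\to b$. Let $I^-\subset I^+\subset I$ be such that, for both signs and one bounded function $\varrho$,
$$r^\kappa\sum_{i\in I^\pm}\phi(x_i)\to\int_{\RR^N}\varrho\,\phi\qquad\text{for all continuous }\phi.$$
Let $K_r$ be closed sets which satisfy, within $D$,
$$\bigcup_{i\in I^-}(x_i+rE)\subset K_r\subset\bigcup_{i\in I^+}(x_i+rE^+).$$
Suppose that $u_r$ is a solution in $D$ vanishing on $K_r$, and that $u_r\to u$ weakly in $H^m(D)$. Then $(-\Delta)^mu+b\varrho u=0$ in $D$.
\end{lemma}

\begin{proof}
With $W^-:=W_E$ and $W^+:=W_{E^+}$, define
$$\Psi^\pm(x):=\sum_{i\in I^\pm}\zeta\Big(\frac{x-x_i}\ell\Big)\,W^\pm\Big(\frac{x-x_i}r\Big).$$
The terms have disjoint supports. By scaling, multiplication by $\zeta(\cdot/\lambda)$ is bounded on $\dot H^m$, uniformly in $\lambda>0$. Thus $\EE(\Psi^\pm)\le Cr^\kappa\#I\le C$, where the energy is taken in $\RR^N$. By Poincar\'e's inequality in balls of radius $2\ell$, we have $\Psi^\pm\to0$ in $H^{m-1}$, and hence weakly in $H^m$. Also, by \eqref{pyth} and \eqref{Eplus},
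\begin{equation}\label{close}
\EE(\Psi^+-\Psi^-)\le Cr+Cr^\kappa\#(I^+\setminus I^-)\to0.
\end{equation}

Write $(-\Delta)^m\Psi^-=\nu-h$, where $\nu$ is supported in $\bigcup_{I^-}(x_i+rE)$, and $h$ is supported in the annuli $\ell\le|x-x_i|\le2\ell$, $i\in I^-$. By \eqref{far},
$$|h|\le Cr^\kappa\ell^{-\kappa-2m}=Cr^\kappa\ell^{-N}\le C.$$
Pairing each term with the constant $1$, we see that the integral of $h$ over each annulus is $r^\kappa\capa E$. Therefore $h\to b\varrho$ weakly-$*$ in $L^\infty$.

Let $\phi\in C_0^\infty(D)$. Approximating $W^+$ by a minimizing sequence, we see that $\phi(1-\Psi^+)$ is an $H^m$ limit of functions in $C_0^\infty(D\setminus K_r)$. Hence
$$\EE(u_r,\phi)=\EE(u_r,\phi\Psi^+)=\EE(u_r,\phi\Psi^-)+o(1)=\EE(\phi u_r,\Psi^-)+o(1).$$
The second equality uses \eqref{close}. The third follows from the Leibniz rule: each error term either contains a derivative of $\Psi^-$ of order less than $m$, or pairs $\nabla^m\Psi^-$ with a strongly convergent sequence.

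On the other hand, $\phi u_r$ is also a limit of functions in $C_0^\infty(D\setminus K_r)$, and $\nu$ annihilates these. Thus
$$\EE(\phi u_r,\Psi^-)=-\int h\phi u_r\longrightarrow-b\int\varrho\,\phi u,$$
and the lemma follows.
\end{proof}

The set $E$ is built from copies of itself, so its capacity solves a fixed point equation in the limit. This is the reason for the normalization in \eqref{equi}.

\begin{lemma}\label{capE}
We have $\capa E\to c_*$ as $r\to0$.
\end{lemma}

\begin{proof}
The capacities are bounded above. To bound them below, let $\mu$ be the self-similar probability measure on $E$ with equal weights. By \eqref{equi}, $r^\kappa\#I\to c_*^{-1}\int V_1>1$. The measure $\mu$ has no atoms. Sorting pairs of distinct points by the generation in which they separate, we find
$$\iint G(x-y)\,d\mu\,d\mu\le C\sum_{k\ge0}(r^\kappa\#I)^{-k}\,\frac1{(\#I)^2}\sum_{i\ne j}|x_i-x_j|^{-\kappa}\le\frac{C}{\ell^N\#I}\le C.$$
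By \eqref{frost}, any subsequential limit $b$ of $\capa E$ is positive.

Along a further subsequence, $W_E\to W$ weakly in $\dot H^m$. In every ball, $1-W_E$ is a solution vanishing on $E$. Lemma \ref{homog}, with $I^\pm=I$ and $\varrho=V_1/c_*$, shows that $1-W=U_{b\varrho}$. Consequently,
$$b=\lim\EE(W_E,\zeta)=\EE(W,\zeta)=\int b\varrho\,U_{b\varrho}=\mathcal C(b\varrho).$$
Now $\mathcal C(b\varrho)/b=\min_v\{b^{-1}\EE(1-v)+\int\varrho v^2\}$ is strictly decreasing in $b$, because the minimizer is never the constant $1$. It equals $1$ when $b=c_*$. Hence $b=c_*$.
\end{proof}

\section{Growth of solutions along the Cantor set.}\label{s5}

Let us say that $u\in L^2(\BB)$ is \emph{flat} if it is a solution in $\BB$ vanishing on $K$, and
$$A(0,L)\ne0,\qquad O(0,L)\le\frac{|A(0,L)|}{|\log r|}.$$
The main step in the proof of Theorem \ref{t3} is the following description of a flat solution at the next scale.

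\begin{proposition}\label{step}
As $r\to0$, uniformly over $i\in I$ and over all flat $u$ with $A(0,L)=1$,
$$A(X_i,Lr)=U(x_i,t_i)+o(1),\qquad O(X_i,Lr)\le CL^{-\beta}.$$
\end{proposition}

\begin{proof}
{\bf Step I.} Let $|X|\le L/2$. By flatness,
$$|A(X,L/2)-1|+O(X,L/2)\le C/|\log r|.$$
In view of \eqref{gam}, Lemma \ref{thin} applies with $\rho_1=1$, $\rho_2=L/2$ and $\rho_3=\infty$. It gives
\begin{equation}\label{large}
\Big(\fint_{B(X,\rho)}|u-1|^2\Big)^{1/2}\le\frac C{|\log r|}+C\rho^{-\beta},\qquad1\le\rho\le L/2.
\end{equation}

{\bf Step II.} Since $|X_i|\le T+1\le L/2$, the norm of $u$ in $L^2(B(X_i,1))$ is bounded, by \eqref{large}. We apply Lemma \ref{thin} at $X_i$, now with $\rho_1=r$ and $\rho_2=\rho_3=1$, and obtain
\begin{equation}\label{small}
O(X_i,Lr)+|A(X_i,Lr)-A(X_i,\rho)|\le C(\rho^\beta+L^{-\beta}),\qquad Lr\le\rho\le1.
\end{equation}
The choice $\rho=Lr\le1/L$ proves the bound for $O(X_i,Lr)$.

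{\bf Step III.} Consider any sequence $r\to0$, with flat solutions $u_r$ normalized as above, and with indices $i=i(r)$. It suffices to prove the first assertion along a subsequence. We may assume that $(x_i,t_i)\to(\bar x,\bar t)$. Put
$$Z_r(x,x_n):=u_r(x,x_n-Tt_i).$$
By \eqref{large} and \eqref{cacc}, a subsequence converges weakly in $H^m_{loc}(\RR^n)$ to a function $Z$ with
\begin{equation}\label{Z}
\Big(\fint_{B(X,\rho)}|Z-1|^2\Big)^{1/2}\le C\rho^{-\beta},\qquad X\in\RR^n,\ \rho\ge1.
\end{equation}

Fix $R>0$. For small $r$, the function $Z_r$ is a solution in $B(0,R)$ vanishing on $K_r:=K+(0,Tt_i)$. By \eqref{sandwich}, the inclusions required in Lemma \ref{homog} hold with
$$I^\pm:=\{j\in I:\ t_j\le t_i\pm(R+1)/T\}.$$
Since $T\to\infty$, and $\sigma\,dx\,dt$ gives no mass to $\{t=\bar t\}$, it follows from \eqref{equi} that both families have the limiting density $\varrho=V_{\bar t}/c_*$. Lemmas \ref{homog} and \ref{capE} now show that
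$$(-\Delta)^mZ+V_{\bar t}(x)Z=0\quad\text{in }\RR^n.$$
By Lemma \ref{liou}, $Z=\lambda U(\cdot,\bar t)$. Letting $\rho\to\infty$ in \eqref{Z}, we find that $\lambda=1$.

Thus for fixed $\rho\le1$, the means $A(X_i,\rho)$ converge to the mean of $U(x,\bar t)$ over $B((\bar x,0),\rho)$. We insert this in \eqref{small}, and then let $\rho\to0$. Since $U$ is continuous, $A(X_i,Lr)-U(x_i,t_i)\to0$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
{\bf Step I.} We first produce a flat solution. With $\varphi$ as in \eqref{K}, let
$$\Omega:=\{(x,x_n):\ |x|<4L,\ \varphi(x)<x_n<4L\}.$$
This is a bounded Lipschitz domain, and $\Omega\cap B(0,4L)=B(0,4L)\setminus K$. Elements of $W_0^{m,2}(\Omega)$ will be extended by zero.

Let $\psi(X)=\psi_0(X/L)$, where $\psi_0\in C_0^\infty(B(0,3))$ equals $1$ on $B(0,2)$. The solution $u_0$ of \eqref{DP} with datum $f_0:=(-\Delta)^m\psi$ is the $\EE$-orthogonal projection of $\psi$ on $W_0^{m,2}(\Omega)$. By \eqref{sandwich}, the function $\psi(X)(1-\zeta(x))$ belongs to $C_0^\infty(\Omega)$, so that $\EE(u_0-\psi)\le\EE(\psi\zeta)\le CL$. The Sobolev inequality in $\RR^n$ then gives
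$$\fint_\BB|u_0-1|^2\le CL^{2m-n+1}=CL^{-\kappa}.$$
Since $f_0=0$ in $B(0,2L)$, we can approximate $f_0$ in $L^2(\Omega)$ by a function $f\in C_0^\infty(\Omega\setminus\overline\BB)$ whose solution $u$ obeys the same bound, with $2C$ in place of $C$. For small $r$, this $u$ is flat and has $A(0,L)\ge1/2$.

{\bf Step II.} We now fix the parameters. By \eqref{crit} and \eqref{cstar}, there is $\tau>0$ such that $\iint\sigma\,(|U|-\tau)_+^q>c_*$. Put
$$\lambda_i:=(|U(x_i,t_i)|-\tau)_+.$$
By \eqref{equi}, $r^\kappa\sum_i\lambda_i^q>1$ for small $r$. Moreover, $L^{-\beta}|\log r|\to0$. Hence \eqref{self} and Proposition \ref{step} show that, for small $r$, if $v$ is flat and $\lambda_i>0$, then
\begin{equation}\label{iterate}
\Big|\fint_\BB v\circ S_i\Big|\ge\Big(\lambda_i+\frac\tau2\Big)\Big|\fint_\BB v\Big|,\qquad\text{and $v\circ S_i$ is flat.}
\end{equation}
We fix one value of $r$ for which these statements and Step I hold. This also fixes $\Omega$, $f$ and $u$. We then choose $\eps\in(0,1)$ such that
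\begin{equation}\label{super}
r^{\kappa+\eps}\sum_{i\in I}\lambda_i^p>1\qquad\text{whenever }|p-q|\le\eps.
\end{equation}

{\bf Step III.} For each $k$, the balls $B=S_{i_1}\cdots S_{i_k}\BB$ are disjoint, lie in $\BB$, and have radius $Lr^k$. Iterating \eqref{iterate}, we find
$$\fint_B|u|^p\ge\Big|\fint_Bu\Big|^p\ge2^{-p}(\lambda_{i_1}\cdots\lambda_{i_k})^p,$$
the inequality being trivial if one of the factors vanishes. Each such ball meets $\Gamma\subset K$, so that $\delta\le2Lr^k$ on $B\cap\Omega$. Recall that $u=0$ outside $\Omega$, and that $n-2m-1=\kappa$. Summing over the balls, we obtain
$$\int_\Omega|u|^p\,\delta^{\,\eps-2m-1}\,dX\ge c\,\Big(r^{\kappa+\eps}\sum_{i\in I}\lambda_i^p\Big)^k,$$
with $c>0$ independent of $k$. By \eqref{super}, the right side tends to infinity with $k$. This proves \eqref{div}.
\end{proof}

\section{Appendix: the orders $m=4,5,6$}\label{s6}

Here we complete the proof of Proposition \ref{loads}. Substitute $Y=2\xi/\kappa$ in \eqref{kernel}, and let $n\to\infty$ with $m$ fixed. By dominated convergence,
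$$k(z)\longrightarrow\frac{\int_0^\infty\xi^{m-3/2}e^{-\xi-z^2/(4\xi)}\,d\xi}{\int_0^\infty\xi^{m-3/2}e^{-\xi}\,d\xi}=e^{-z}P_m(z),\qquad z\ge0.$$
The last equality is the formula for the modified Bessel function of order $m-1/2$, and
\begin{align*}
P_4(z)&=1+z+\tfrac25z^2+\tfrac1{15}z^3,\\
P_5(z)&=1+z+\tfrac37z^2+\tfrac2{21}z^3+\tfrac1{105}z^4,\\
P_6(z)&=1+z+\tfrac49z^2+\tfrac19z^3+\tfrac1{63}z^4+\tfrac1{945}z^5.
\end{align*}
For the limiting kernels, Gaussian elimination gives the following values of the quantities in \eqref{aw}. The entries $k(z_j)$, $D_j$, $y_j$ are accurate to within $10^{-4}$, and the last two columns are strict lower bounds.
$$\begin{array}{cc|ccr|cc}
m&j&k(z_j)&D_j&y_j\ \ &a_j>&w_j>\\ \hline
4&1&0.6947&0.5174&-0.5594&4.13&0.604\\
4&2&0.2869&0.4433&0.2670&14.5&0.160\\
4&3&0.0887&0.4300&-0.1158&46.6&0.031\\ \hline
5&1&0.7617&0.4197&-0.6264&4.62&0.93\\
5&2&0.3735&0.3179&0.3571&19.4&0.40\\ \hline
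6&1&0.8059&0.3506&-0.6705&4.95&1.28\\
6&2&0.4463&0.2330&0.4253&23.1&0.77
\end{array}$$
By continuity, the lower bounds remain valid for all sufficiently large $n$. We apply Lemma \ref{shell} with $s_J=0$.

For $m=5,6$, take $J=2$. Since $\xi^\alpha-1\ge\alpha\log\xi$, the left side of \eqref{finite} is at least
$$\alpha\sum_{j=0}^2w_j(\log a_j-1)\ge\alpha\,(-1+0.93\cdot0.53+0.40\cdot1.96)>0$$
for every $\alpha>0$.

For $m=4$, take $J=3$ and $\alpha=1/4$. The fourth roots of $a_1,a_2,a_3$ exceed $1.425$, $1.95$ and $2.6$, respectively. The left side of \eqref{finite} therefore equals
$$\frac45\sum_{j=0}^3w_j\Big(a_j^{1/4}-\frac54\Big)\ge\frac45\,(-0.25+0.604\cdot0.175+0.160\cdot0.70+0.031\cdot1.35)>0.$$
This completes the proof of Proposition \ref{loads}. \qed

\begin{thebibliography}{MMW}

\bibitem[AP]{AP} V. Adolfsson and J. Pipher, \emph{The inhomogeneous Dirichlet problem for $\Delta^2$ in Lipschitz domains}, J. Funct. Anal. 159 (1998), 137--190.

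\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem[BM]{BM} A. Barton and S. Mayboroda, \emph{Higher-order elliptic equations in non-smooth domains: history and recent results}, arXiv:1508.04993.

\bibitem[CM]{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem[DKV]{DKV} B. Dahlberg, C. Kenig and G. Verchota, \emph{The Dirichlet problem for the biharmonic equation in a Lipschitz domain}, Ann. Inst. Fourier 36 (1986), no. 3, 109--135.

\bibitem[Ge]{Ge} J. Geng, \emph{Higher order elliptic equations on nonsmooth domains}, arXiv:2502.09339.

\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[JK]{JK} D. Jerison and C. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

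\bibitem[Li]{Li} H. Li, \emph{Counterexamples for polyharmonic Dirichlet problems and $m$-harmonic capacity}, arXiv:2611.39554.

\bibitem[MK]{MK} V. Marchenko and E. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

\bibitem[MM]{MM} S. Mayboroda and V. Maz'ya, \emph{Regularity of solutions to the polyharmonic equation in general domains}, Invent. Math. 196 (2014), 1--68.

\bibitem[Ma]{Ma} V. Maz'ya, \emph{The Wiener test for higher order elliptic equations}, Duke Math. J. 115 (2002), 479--512.

\bibitem[MNP]{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskii, \emph{On the singularities of solutions of the Dirichlet problem in the exterior of a slender cone}, Math. USSR-Sb. 50 (1985), 415--437.

\bibitem[MMW]{MMW} I. Mitrea, M. Mitrea and M. Wright, \emph{Optimal estimates for the inhomogeneous problem for the bi-Laplacian in three-dimensional Lipschitz domains}, J. Math. Sci. 172 (2011), 24--134.

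\bibitem[PV1]{PV1} J. Pipher and G. Verchota, \emph{The Dirichlet problem in $L^p$ for the biharmonic equation on Lipschitz domains}, Amer. J. Math. 114 (1992), 923--972.

\bibitem[PV2]{PV2} J. Pipher and G. Verchota, \emph{Maximum principles for the polyharmonic equation on Lipschitz domains}, Potential Anal. 4 (1995), 615--636.

\bibitem[Sh]{Sh} Z. Shen, \emph{Necessary and sufficient conditions for the solvability of the $L^p$ Dirichlet problem on Lipschitz domains}, Math. Ann. 336 (2006), 697--725.

\bibitem[V]{V} G. Verchota, \emph{The Dirichlet problem for the polyharmonic equation in Lipschitz domains}, Indiana Univ. Math. J. 39 (1990), 671--702.

\bibitem[W]{W} T. Wolff, \emph{Counterexamples with harmonic gradients in $\RR^3$}, Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

\end{thebibliography}

\end{document}
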